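# A short proof of Thunder's estimates for sums of products and quotients of $L$-functions over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thunder estimated the sum of a product or quotient of two $L$-functions over the quadratic extensions of given genus of a global function field. We give a short proof of his three theorems, in every characteristic and with the same uniform error terms. It rests on one summation formula for Riemann–Roch spaces, and it applies to any number of $L$-functions.

## Introduction

The problem of averaging quadratic $L$-series goes back to conjectures of Gauss on class numbers, and was taken up by Siegel [11]. Averages of quotients arose in Schmidt's count [10] of quadratic points of bounded height. Motivated by the same counting problem over function fields, Thunder [14] proved three asymptotic formulas for an arbitrary base field. His proof takes seven propositions and about two dozen lemmas. Our purpose is to give a much shorter one.

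Let $K$ be a global function field with field of constants $\mathbb F_q$, genus $g$, class number $J$ and zeta function $\zeta_K$. As usual, $L_K(q^{-s})=(1-q^{-s})(1-q^{1-s})\zeta_K(s)$. Let $\mathcal F_m$ be the set of separable quadratic extensions of $K$, in a fixed algebraic closure, with genus $m$ and field of constants $\mathbb F_q$. Put
$$c_K=\frac{2Jq^{3-5g}}{q-1},\qquad \theta=\begin{cases}1/4&\text{if $q$ is odd,}\\0&\text{if $q$ is even.}\end{cases}$$
For a divisor $A$ write $|A|=q^{\deg A}$. The following products run over the places $v$ of $K$, with $x=|v|^{-1}$, $a=|v|^{-s}$ and $b=|v|^{-t}$:
$$\begin{aligned}
\sigma_1(s,t)&=\prod_v\big(1-x^2-(x-x^2)(a^2+b^2-a^2b^2)+(1-x)ab\big),\\
\sigma_2(s,t)&=\prod_v\big(1-x^2-(x-x^2)a^2-(1-x)ab\big),\\
\sigma_3(s,t)&=\prod_v\big(1-x^2+(1-x)ab\big).
\end{aligned}$$
In the three theorems, $m$ is a positive integer, $\epsilon>0$, and the implicit constants depend only on $K$ and $\epsilon$.

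**Theorem 1.** *If $\Re s,\Re t>1/2+\epsilon$, then*
$$\begin{aligned}\sum_{F\in\mathcal F_m}L_F(q^{-s})L_F(q^{-t})={}&c_K\zeta_K(2s)\zeta_K(2t)L_K(q^{-s})L_K(q^{-t})\sigma_1(s,t)\,q^{2m}\\&+O\Big(q^m\big(1+q^{2m(1+\theta+\epsilon-\Re s)}\big)\big(1+q^{2m(1+\theta+\epsilon-\Re t)}\big)\Big).\end{aligned}$$

**Theorem 2.** *If $\Re s>1/2+\epsilon$ and $\Re t>1+\epsilon$, then*
$$\begin{aligned}\sum_{F\in\mathcal F_m}\frac{L_F(q^{-s})}{L_F(q^{-t})}={}&c_K\frac{\zeta_K(2s)L_K(q^{-s})}{L_K(q^{-t})}\sigma_2(s,t)\,q^{2m}\\&+\begin{cases}O\Big(q^m\big(1+q^{2m(5/4+\epsilon-\Re s)}+q^{2m(5/2+2\epsilon-2\Re t)}+q^{2m(5/2+2\epsilon-\Re s-\Re t)}\big)\Big)&q\text{ odd,}\\ O\Big(q^m\big(1+q^{2m(1+\epsilon-\Re s)}\big)\Big)&q\text{ even.}\end{cases}\end{aligned}$$

**Theorem 3.** *If $\Re s,\Re t>1+\epsilon$, then*
$$\begin{aligned}\sum_{F\in\mathcal F_m}\frac1{L_F(q^{-s})L_F(q^{-t})}={}&\frac{c_K\,\sigma_3(s,t)}{L_K(q^{-s})L_K(q^{-t})}\,q^{2m}\\&+\begin{cases}O\Big(q^m\big(1+q^{2m(5/2+2\epsilon-2\Re s)}+q^{2m(5/2+2\epsilon-2\Re t)}\big)\Big)&q\text{ odd,}\\O(q^m)&q\text{ even.}\end{cases}\end{aligned}$$

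These are Theorems 1–3 of [14]. The further restrictions on $s$ and $t$ made there ensure that the error is smaller than $q^{2m}$, and our proof does not need them. When $q$ is even, $K$ also has one inseparable quadratic extension. It is isomorphic to $K$, so including it changes the sums by $O(1)$, and only when $m=g$.

Averages of a single $L$-function in odd characteristic were studied by Hoffstein and Rosen [6] over $\mathbb F_q(X)$, and by Fisher and Friedberg [4] over a general base. In characteristic two, Chen [3] and Bae and Jung [1] treated $\mathbb F_q(X)$. For $\mathbb F_q(X)$ with $q$ odd, Bucur, Costa, David, Guerreiro and Lowry-Duda [2] counted extensions with given behavior at one place, uniformly in that place, by class field theory and a Lindelöf bound. We know of no proof of Theorems 1–3 other than the original.

From [14] we keep the overall plan: expand in quadratic characters, find generators in Riemann–Roch spaces, and extract the main term from divisors divisible by 2. No result of [14] is assumed. The saving comes from three changes.

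1. We never determine the extensions with a given discriminant. We count pairs consisting of an extension and an effective divisor, which are parametrized by whole Riemann–Roch spaces, and remove the divisor at the end.
2. One Poisson summation formula gives both the main term and the error, in both characteristics. For odd $q$ it replaces the Pólya–Vinogradov inequality of [14]. For even $q$ it shows that the error comes from the zeros of at most $q^g$ differentials, which replaces Proposition 3 and Lemmas 17–22 of [14].
3. We truncate $L_F$ exactly at its degree. A single computation then covers all three theorems.

The first two devices have precedents. Counting pairs amounts to averaging over orders instead of fields, as in [11], [6] and [3]. Related parametrizations are used by Keliher [7] for odd $q$, and by Lagemann [8], who counts Artin–Schreier extensions by conductor through class field theory and Möbius inversion. The summation formula is a form of the Riemann–Roch theorem familiar from Tate's thesis, and we prove it as one proves the duality of Goppa codes [12, §II.2]. Florea [5] used Poisson summation for quadratic $L$-functions over $\mathbb F_q[X]$.

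Section 1 expands the $L$-functions, §2 parametrizes the extensions, and §3 proves the summation formula. The main estimate is in §4, and §5 deduces the theorems from a version for any number of $L$-functions.

We close the introduction with notation and the textbook facts that we use. The residue field at $v$ is $k_v$, and $\mathrm{Tr}_v$ is the trace from $k_v$ to $\mathbb F_q$. We write $(A,B)=0$ when $A$ and $B$ have disjoint supports. For $C\ge0$, let $C_1$ be the sum of the places in $\operatorname{Supp}C$, let $\tau(C)$ be the number of $B$ with $0\le B\le C$, and let $\mu(C)$ be the Möbius function. The spaces $L(A)$ and $\Omega(A)$ consist of $0$ together with, respectively, the functions $\alpha$ with $\operatorname{div}\alpha\ge-A$ and the differentials $\eta$ with $\operatorname{div}\eta\ge A$. See [12, Chapters I, IV and V] for the following, and [13] for residues at places of any degree.

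- **(a)** The Riemann–Roch theorem states that $\dim L(A)-\dim\Omega(A)=\deg A+1-g$. Also $\dim\Omega(0)=g$, and a non-zero differential has degree $2g-2$. The numbers of non-zero elements of $L(A)$ and $\Omega(A)$ are $O(|A|)$ and $O(|A|^{-1})$, respectively.
- **(b)** Suppose $\deg D>2g-2$. Then $\Omega(D)=\{0\}$. Equivalently, given $\beta_v\in K$, almost all zero, there is a $\beta\in K$ with $\operatorname{ord}_v(\beta-\beta_v)\ge-\operatorname{ord}_vD$ for all $v$.
- **(c)** Every differential satisfies $\sum_v\mathrm{Tr}_v(\operatorname{res}_v\eta)=0$, where $\operatorname{res}_v\eta\in k_v$ is its residue.
- **(d)** There are $J$ divisor classes of each degree, and each has a representative avoiding any given finite set of places. For every integer $n$ there are $Jq^{n+1-g}/(q-1)+O(1)$ effective divisors of degree $n$.
- **(e)** The $L$-function of a function field of genus $m$ is a polynomial of degree $2m$. The polynomial $L_K(u)$ has no zero with $|u|\le1/q$. (This is much weaker than the Riemann hypothesis for $K$; see also [9, Chapter 5].)

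Implicit constants may always depend on $K$, and on the parameters $\epsilon,\delta>0$ when these occur.

**Lemma 0.** *For fixed $M\ge1$ and all $C\ge0$, we have $M^{\#\operatorname{Supp}C}\tau(C)\ll|C|^\delta$.*

*Proof.* The ratio of the two sides is the product over $v\in\operatorname{Supp}C$ of $M(e+1)|v|^{-e\delta}$, where $e=\operatorname{ord}_vC$. These factors are uniformly bounded. They are at most 1 except at the finitely many places with $|v|^\delta<2M$. ∎

## 1. $L$-Functions as Sums over Divisors

For a separable quadratic extension $F$ of $K$, let $\chi_F(v)$ be $1$, $-1$ or $0$ according as $v$ splits, is inert or ramifies. Extend $\chi_F$ to effective divisors by $\chi_F(A+B)=\chi_F(A)\chi_F(B)$. For $F\in\mathcal F_m$, comparing Euler factors gives the power series identity
$$L_F(u)=L_K(u)\prod_v\big(1-\chi_F(v)u^{\deg v}\big)^{-1}=L_K(u)\sum_{A\ge0}\chi_F(A)u^{\deg A}.\tag1$$
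So for $\Re t>1+\epsilon$ we have the absolutely convergent expansion
$$\frac1{L_F(q^{-t})}=\frac1{L_K(q^{-t})}\sum_{B\ge0}\mu(B)\chi_F(B)|B|^{-t},\tag2$$
and $1/L_K(q^{-t})\ll1$ by (e).

For the numerators, write $L_K(u)=\sum_{j=0}^{2g}p_ju^j$ and set
$$w_s(A)=|A|^{-s}\sum_{j\le 2m-\deg A}p_jq^{-js}.$$
This weight does not depend on $F$, and it vanishes when $\deg A>2m$.

**Lemma 1.** *Suppose $\Re s>1/2+\epsilon$. Then $L_F(q^{-s})=\sum_{A\ge0}\chi_F(A)w_s(A)$ for all $F\in\mathcal F_m$. Moreover $w_s(A)\ll|A|^{-\Re s}$ and*
$$w_s(A)-L_K(q^{-s})|A|^{-s}\ll q^{2m(1/2+\epsilon-\Re s)}|A|^{-1/2-\epsilon}.$$

*Proof.* By (e), we may discard the terms of degree greater than $2m$ on the right of (1). This gives the identity, and the first bound is clear. The difference in the second bound is a sum of at most $2g+1$ terms $-p_jq^{-ds}$ with $d=j+\deg A>2m$. For each of them, $q^{-d\Re s}\le q^{2m(1/2+\epsilon-\Re s)}q^{-d(1/2+\epsilon)}$. ∎

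## 2. Discriminants and Generators

Let $G=K^\times/K^{\times2}$ if $q$ is odd. Let $G=K/\wp K$ if $q$ is even, where $\wp\beta=\beta^2+\beta$. The non-trivial classes $\omega\in G$ correspond bijectively to the separable quadratic extensions $F$: one adjoins a root of $Y^2-\alpha$ or $Y^2+Y+\alpha$, respectively, for any $\alpha\in\omega$.

Put $\chi_\omega=\chi_F$, and let $\Delta(\omega)$ be the discriminant divisor of $F/K$. For the trivial class put $\chi_\omega=1$ and $\Delta(\omega)=0$. Set $n(\omega)=\frac12\deg\Delta(\omega)$. The trivial class and the constant field extension have $n(\omega)=0$. For all other classes, the Hurwitz formula gives
$$n(\omega)=g_F-2g+1,\tag3$$
where $g_F$ is the genus of $F$.

We need the standard local description of these extensions [12, III.3.7, III.7.3, III.7.7 and III.7.8].

Suppose $q$ is odd and $\alpha\in\omega$. Then $\Delta(\omega)$ is the sum of the places at which $\alpha$ has odd order. Let $\gamma_v$ be the quadratic character of $k_v$, with $\gamma_v(0)=0$. If $\alpha$ is a unit at $v$, then $\chi_\omega(v)=\gamma_v(\alpha(v))$.

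Suppose $q$ is even. Let $e\ge0$ be least such that some $\alpha\in\omega$ has $\operatorname{ord}_v\alpha\ge-e$. Either $e=0$ and $\operatorname{ord}_v\Delta(\omega)=0$, or $e$ is odd and $\operatorname{ord}_v\Delta(\omega)=e+1$. Thus $\Delta(\omega)$ is divisible by 2, and for every integer $d\ge0$,
$$\operatorname{ord}_v\Delta(\omega)\le2d\iff\operatorname{ord}_v\alpha\ge-2d\ \text{ for some }\alpha\in\omega.\tag4$$
In this case let $\gamma_v(y)=(-1)^{\mathrm{Tr}_{k_v/\mathbb F_2}(y)}$. If $\alpha\in\omega$ is regular at $v$, then $\chi_\omega(v)=\gamma_v(\alpha(v))$.

From here through §4, $C$ is an effective divisor, and no implicit constant depends on it. Define
$$R=\prod_{v\in\operatorname{Supp}C}k_v,\qquad f(y)=\prod_{v\in\operatorname{Supp}C}\gamma_v(y_v)^{\operatorname{ord}_vC}\quad(y\in R).$$
If $C=0$, then $R=\{0\}$ and $f=1$. When $\alpha\in K$ is regular on $\operatorname{Supp}C$, we write $\bar\alpha$ for its image in $R$.

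The sum that we evaluate first is, for $n\ge0$,
$$T_n=\sum_{\substack{\omega\in G,\ B\ge0,\ (B,C)=0\\ n(\omega)+\deg B=n}}\chi_\omega(C).$$
The proofs of the next two lemmas show in particular that it has finitely many terms.

**Lemma 2.** *Suppose $q$ is odd. Let $A_1,\dots,A_J$ represent the divisor classes of degree $n$, with $(A_i,C)=0$. Then*
$$T_n=\frac2{q-1}\sum_{i=1}^J\ \sum_{0\ne\alpha\in L(2A_i)}f(\bar\alpha).$$

*Proof.* Let $0\ne\alpha\in L(2A_i)$, and let $\omega$ be its class. There is a unique $B\ge0$ with
$$\operatorname{div}\alpha+2A_i=\Delta(\omega)+2B,$$
and $n(\omega)+\deg B=n$. If $B$ or $\Delta(\omega)$ meets $C$, then $\alpha$ vanishes at a place of $C$, so $f(\bar\alpha)=0$. If neither does, then $f(\bar\alpha)=\chi_\omega(C)$. Since $\chi_\omega(C)=0$ when $\Delta(\omega)$ meets $C$, we see that $f(\bar\alpha)$ is $\chi_\omega(C)$ when $(B,C)=0$, and is $0$ otherwise.

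Conversely, take $\omega$ and $B\ge0$ with $n(\omega)+\deg B=n$, and fix $\alpha_0\in\omega$. Then $\Delta(\omega)+2B-\operatorname{div}\alpha_0=2A$ for a divisor $A$ of degree $n$. The pair $(i,\alpha_0\beta^2)$ gives rise to $(\omega,B)$ exactly when $A_i+\operatorname{div}\beta=A$. This determines $i$, and determines $\beta$ up to $\mathbb F_q^\times$. Hence $(\omega,B)$ arises exactly $(q-1)/2$ times. ∎

**Lemma 3.** *Suppose $q$ is even. For $D\ge0$, the set $G(D)=\{\omega:\Delta(\omega)\le2D\}$ is finite. If $n>2g-2$, then*
$$T_n=2q^{g-1-n}\sum_{\substack{D\ge0,\ (D,C)=0\\ \deg D=n}}\ \sum_{\alpha\in L(2D)}f(\bar\alpha).$$

*Proof.* Suppose $D\ge0$ has degree $n>2g-2$. By (4), taking classes maps $L(2D)$ into $G(D)$.

To see that this map is onto, let $\alpha$ represent a class in $G(D)$. By (4) there are $\beta_v\in K$, almost all zero, with $\operatorname{ord}_v(\alpha+\wp\beta_v)\ge-2\operatorname{ord}_vD$. Choose $\beta$ as in (b). Then
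$$\alpha+\wp\beta=(\alpha+\wp\beta_v)+\wp(\beta-\beta_v)$$
has order at least $-2\operatorname{ord}_vD$ at every $v$, so it lies in $L(2D)$.

Now $\wp\beta\in L(2D)$ if and only if $\beta\in L(D)$, and $\wp$ is two-to-one. So the kernel of the map has $\frac12\#L(D)=\frac12q^{n+1-g}$ elements. Since $G(D)$ increases with $D$, it is finite for every $D\ge0$.

Finally, substitute $D=\frac12\Delta(\omega)+B$ in the definition of $T_n$. As $\chi_\omega(C)=0$ when $\Delta(\omega)$ meets $C$, this gives
$$T_n=\sum_{\substack{D\ge0,\ (D,C)=0\\ \deg D=n}}\ \sum_{\omega\in G(D)}\chi_\omega(C).$$
For these $D$, each $\alpha\in L(2D)$ with class $\omega$ satisfies $f(\bar\alpha)=\chi_\omega(C)$. The formula follows. ∎

## 3. Characters and Differentials

Let $p$ be the characteristic, and let $\psi$ be the character $\exp(2\pi i\,\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}(\cdot)/p)$ of $\mathbb F_q$. The pairing $\langle y,z\rangle=\sum_v\mathrm{Tr}_v(y_vz_v)$ on $R$ is non-degenerate. Put
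$$\hat f(z)=\frac1{\#R}\sum_{y\in R}f(y)\psi(-\langle y,z\rangle),\qquad\text{so that}\qquad f(y)=\sum_{z\in R}\hat f(z)\psi(\langle y,z\rangle).$$
For a differential $\eta$, let $\operatorname{Res}\eta=(\operatorname{res}_v\eta)_{v\in\operatorname{Supp}C}\in R$.

**Lemma 4.** *For every divisor $A$ with $(A,C)=0$,*
$$\sum_{\alpha\in L(A)}f(\bar\alpha)=q^{1-g}|A|\sum_{\eta\in\Omega(A-C_1)}\hat f(\operatorname{Res}\eta).$$

*Proof.* Let $H\subseteq R$ be the image of $L(A)$ under reduction, and let $H'\subseteq R$ be the image of $\Omega(A-C_1)$ under $\operatorname{Res}$. The kernels of these maps are $L(A-C_1)$ and $\Omega(A)$. Applying (a) to $A$ and to $A-C_1$ gives
$$\dim H+\dim H'=\deg C_1=\dim R.$$
For $\alpha\in L(A)$ and $\eta\in\Omega(A-C_1)$, the differential $\alpha\eta$ is regular outside $\operatorname{Supp}C$, and its residue at $v\in\operatorname{Supp}C$ is $\alpha(v)\operatorname{res}_v\eta$. So $\langle\bar\alpha,\operatorname{Res}\eta\rangle=0$ by (c), and therefore $H'=H^\perp$. Fourier inversion now gives
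$$\sum_{\alpha\in L(A)}f(\bar\alpha)=\#L(A)\sum_{z\in H^\perp}\hat f(z)=\frac{\#L(A)}{\#\Omega(A)}\sum_{\eta\in\Omega(A-C_1)}\hat f(\operatorname{Res}\eta).$$
The last quotient equals $q^{1-g}|A|$ by (a). ∎

## 4. The Main Estimate

If $C$ is twice a divisor, set
$$\rho(C)=\prod_{v\in\operatorname{Supp}C}(1-|v|^{-1}),\qquad r(C)=\prod_{v\in\operatorname{Supp}C}(1+|v|^{-1})^{-1}.$$
Otherwise set $\rho(C)=r(C)=0$. Let $\kappa=2Jq^{1-g}/(q-1)$.

**Proposition 1.** *For all $n\ge0$,*
$$T_n=\kappa\rho(C)q^{2n}+O\big(q^n|C|^{\theta+\delta}\big).$$

*Proof.* Suppose first that $q$ is odd. Then $\hat f(0)=\rho(C)$. In general, $\#R\cdot\hat f(z)$ is a product of sums over the fields $k_v$. When $\operatorname{ord}_vC=1$, the factor at $v$ is a Gauss sum, of absolute value at most $|v|^{1/2}$. When $\operatorname{ord}_vC\ge2$, it is trivially at most $|v|$. Hence
$$|\hat f(z)|\le|C|^{1/2}/|C_1|.$$
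By (a), the space $\Omega(2A_i-C_1)$ has $O(|C_1|q^{-2n})$ non-zero elements. Separating $\eta=0$ in Lemma 4 thus gives
$$\sum_{0\ne\alpha\in L(2A_i)}f(\bar\alpha)=q^{1-g}\rho(C)q^{2n}+O(|C|^{1/2}).$$
The error is also $O(q^{2n})$, because the sum and the main term both are. It is therefore bounded by a constant times the geometric mean $q^n|C|^{1/4}$. Now apply Lemma 2.

Suppose next that $q$ is even. For $n\le2g-2$ we have $T_n\ll1$, by the finiteness of the sets $G(D)$. So assume $n>2g-2$. Here $f(y)=\psi(\langle y,z_C\rangle)$, where $z_C\in R$ has components $\operatorname{ord}_vC\bmod2$. Thus $\hat f$ is the indicator function of the point $z_C$. Let
$$E=\{\eta\in\Omega(-C_1):\operatorname{Res}\eta=z_C\}.$$
This set is either empty or a coset of $\Omega(0)$, so $\#E\le q^g$. Lemmas 3 and 4 give the exact formula
$$T_n=2q^n\sum_{\eta\in E}\#\{D\ge0:\ \deg D=n,\ (D,C)=0,\ \eta\in\Omega(2D-C_1)\}.$$

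If $\eta\ne0$, the last condition says that $2D\le\operatorname{div}\eta+C_1$. The right side is an effective divisor of degree $2g-2+\deg C_1$, so there are $O(|C|^\delta)$ such $D$ by Lemma 0.

The differential $\eta=0$ belongs to $E$ exactly when $C$ is twice a divisor. In that case inclusion–exclusion, (d) and Lemma 0 show that the number of $D$ is
$$\sum_{0\le B\le C_1}\mu(B)\Big(\frac{Jq^{n+1-g}}{(q-1)|B|}+O(1)\Big)=\frac\kappa2\rho(C)q^n+O(|C|^\delta).$$
Adding the contributions of all $\eta\in E$ completes the proof. ∎

**Proposition 2.** *For all $m\ge1$,*
$$\sum_{F\in\mathcal F_m}\chi_F(C)=\frac{c_K}{\zeta_K(2)}r(C)q^{2m}+O\big(q^m|C|^{\theta+\delta}\big).$$

*Proof.* Let $S_n=\sum_{n(\omega)=n}\chi_\omega(C)$. By the definition of $T_n$,
$$\sum_{n\ge0}S_nu^n=N(u)\sum_{n\ge0}T_nu^n,$$
where
$$N(u)=\prod_{v\notin\operatorname{Supp}C}(1-u^{\deg v})=\frac{(1-u)(1-qu)}{L_K(u)}\prod_{v\in\operatorname{Supp}C}(1-u^{\deg v})^{-1}.$$
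By (e) there is a $u_0$ with $1/q<u_0<1$, depending only on $K$, such that $L_K$ has no zero in the disc $|u|\le u_0$. On this disc $N$ is holomorphic, and it is $O(|C|^\delta)$ by Lemma 0. By Cauchy's inequality, its Taylor coefficients satisfy $\nu_j\ll u_0^{-j}|C|^\delta$. Since $qu_0>1$, we get
$$\sum_{j\ge0}|\nu_j|q^{-j}\ll|C|^\delta,\qquad\sum_{j>n}|\nu_j|q^{-2j}\ll q^{-n}|C|^\delta.$$
Proposition 1 now yields
$$S_n=\sum_{j=0}^n\nu_jT_{n-j}=\kappa\rho(C)N(q^{-2})q^{2n}+O\big(q^n|C|^{\theta+2\delta}\big),$$
and $\rho(C)N(q^{-2})=r(C)/\zeta_K(2)$.

Take $n=m-2g+1$, so that $\kappa q^{2n}=c_Kq^{2m}$. If $n\ge1$, then $S_n$ is the required sum by (3), and we replace $\delta$ by $\delta/2$. If $n\le0$, then the sum and the main term are both $O(1)$. ∎

## 5. Proofs of Theorems 1, 2 and 3

Fix integers $k,h\ge0$. For complex numbers $s_1,\dots,s_k$ and $t_1,\dots,t_h$, put
$$P_v(X)=\frac{\prod_j(1-X|v|^{-t_j})}{\prod_i(1-X|v|^{-s_i})},\qquad \mathcal P=\prod_v(1-|v|^{-1})\Big(|v|^{-1}+\frac{P_v(1)+P_v(-1)}2\Big).$$

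**Theorem 4.** *Suppose that $0\le\lambda\le\theta$, that $\Re s_i>1/2+\epsilon$ for all $i$, and that $\Re t_j\ge1+\lambda+\epsilon$ for all $j$. Let $Q=q^{(2-4\lambda)m}$ if $q$ is odd, and $Q=q^m$ if $q$ is even. Then for all $m\ge1$,*
$$\sum_{F\in\mathcal F_m}\frac{\prod_iL_F(q^{-s_i})}{\prod_jL_F(q^{-t_j})}=c_K\mathcal P\,\frac{\prod_iL_K(q^{-s_i})}{\prod_jL_K(q^{-t_j})}\,q^{2m}+O\Big(Q\prod_i\big(1+q^{2m(1+\lambda+\epsilon-\Re s_i)}\big)\Big).$$
*The implicit constant depends only on $K$, $\epsilon$, $k$ and $h$.*

*Proof.* Taking $C=0$ in Proposition 2 shows that $\#\mathcal F_m\ll q^{2m}$. So the error in that proposition is also $O(q^{2m})$, for every $C$. For odd $q$, take the geometric mean of these two bounds, with weight $4\lambda$ on the bound in the proposition and $1-4\lambda$ on $q^{2m}$. For even $q$ we have $\lambda=0$ and nothing needs to be done. In both cases,
$$\sum_{F\in\mathcal F_m}\chi_F(C)=\frac{c_K}{\zeta_K(2)}r(C)q^{2m}+O\big(Q|C|^{\lambda+\epsilon/2}\big).\tag5$$

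By Lemma 1 and (2), the sum in the theorem is the bounded factor $\prod_jL_K(q^{-t_j})^{-1}$ times
$$\sum_{A_i,B_j\ge0}\ \prod_iw_{s_i}(A_i)\prod_j\mu(B_j)|B_j|^{-t_j}\sum_{F\in\mathcal F_m}\chi_F(C),\qquad C=\sum_iA_i+\sum_jB_j.$$
We insert (5) and treat its two terms in turn.

The contribution of the error term factors into separate sums over the $A_i$ and the $B_j$. By (d), these satisfy
$$\sum_{B\ge0}|B|^{\lambda+\epsilon/2-\Re t_j}\ll1$$
and
$$\sum_{A\ge0}|w_{s_i}(A)||A|^{\lambda+\epsilon/2}\ll\sum_{d=0}^{2m}q^{-d\epsilon/2}q^{d(1+\lambda+\epsilon-\Re s_i)}\ll1+q^{2m(1+\lambda+\epsilon-\Re s_i)}.$$
This gives the stated error.

For the main term, Lemma 0 and (d) show that
$$\sum_{A_i,B_j\ge0}r(C)|C|^{-1/2-\epsilon}\le\sum_{D\ge0}\tau(2D)^{k+h}|D|^{-1-2\epsilon}\ll1.\tag6$$
Replace the weights $w_{s_i}(A_i)$ by $L_K(q^{-s_i})|A_i|^{-s_i}$, one at a time. By Lemma 1 and (6), the $i$th replacement costs
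$$O\big(q^{2m}q^{2m(1/2+\epsilon-\Re s_i)}\big)=O\big(q^mq^{2m(1+\epsilon-\Re s_i)}\big).$$
This is admissible because $Q\ge q^m$. What remains is $c_Kq^{2m}\prod_iL_K(q^{-s_i})$ times
$$\frac1{\zeta_K(2)}\sum_{A_i,B_j\ge0}r(C)\prod_i|A_i|^{-s_i}\prod_j\mu(B_j)|B_j|^{-t_j}.$$
The series converges absolutely by (6), and its terms are multiplicative. The factor $r(C)$ selects the even powers of $X$ in $P_v(X)$, and weights the non-constant ones by $(1+|v|^{-1})^{-1}$. So the Euler factor of the whole expression at $v$ is
$$(1-|v|^{-2})\Big(1+\frac{\frac12(P_v(1)+P_v(-1))-1}{1+|v|^{-1}}\Big),$$
which is the factor of $\mathcal P$ at $v$. ∎

*Proof of Theorems 1, 2 and 3.* Apply Theorem 4 with $(k,h)=(2,0)$, $(1,1)$ and $(0,2)$. With $x,a,b$ as in the introduction, the factor of $\mathcal P$ at $v$ is, respectively,
$$(1-x)\Big(x+\frac{1+ab}{(1-a^2)(1-b^2)}\Big),\qquad(1-x)\Big(x+\frac{1-ab}{1-a^2}\Big),\qquad(1-x)(x+1+ab).$$
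Clearing denominators shows that $\mathcal P$ equals $\zeta_K(2s)\zeta_K(2t)\sigma_1(s,t)$, $\zeta_K(2s)\sigma_2(s,t)$ and $\sigma_3(s,t)$, respectively. These are the stated main terms.

If $q$ is even, then $\lambda=0$ gives all three error terms. Suppose $q$ is odd. For Theorem 1, take $\lambda=1/4$.

For Theorem 2, take $\lambda=\min\{1/4,\Re t-1-\epsilon\}$. If $\lambda=1/4$, the error is $O\big(q^m(1+q^{2m(5/4+\epsilon-\Re s)})\big)$. Otherwise $Q=q^mq^{2m(5/2+2\epsilon-2\Re t)}$, and the error is bounded by a constant times
$$Q\big(1+q^{2m(\Re t-\Re s)}\big)=q^m\big(q^{2m(5/2+2\epsilon-2\Re t)}+q^{2m(5/2+2\epsilon-\Re s-\Re t)}\big).$$

For Theorem 3, take $\lambda=\min\{1/4,\Re s-1-\epsilon,\Re t-1-\epsilon\}$. The error is $O(Q)$, and $Q$ is one of the three terms in the stated bound. ∎

The cases $(k,h)=(1,0)$ and $(0,1)$ give the averages of one $L$-function and of its reciprocal, as in Corollaries 1 and 2 of [14]. For the reciprocal with $q$ odd, our error is $O\big(q^m+q^mq^{2m(5/2+2\epsilon-2\Re t)}\big)$. The arXiv statement of Corollary 2 omits the term $q^m$, although it is present in the theorems from which that corollary is deduced.
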